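\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\lr}{\leftrightarrow}
\newcommand{\sav}{\mathrm{sav}}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}

\title{Sublinear almost convexity for Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Thompson's group $F$ satisfies Po\'enaru's sublinear almost
convexity condition with respect to a finite weighted generating set.
Specifically, we exhibit six generators with integer weights for which
nearby points on the sphere of radius $r$ can be joined inside the ball by a
path of length $O(\sqrt r)$, and we show that this rate is sharp for these
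generators. It follows that the free product of $F$ with a free group
satisfies Po\'enaru's condition for an ordinary generating set, and that $F$
has finite presentations admitting tame combings with multiplicative constant
arbitrarily close to $1$. The proof uses surgery on geodesics in place of a
formula for word length.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We pursue two aims here. The first is to show that the well known failure of
convexity of balls in Thompson's group $F$ can be reduced to a sublinear one
by a good choice of invariant metric. The second is to develop a way of
comparing distances in $F$ which does not require computing them.

Cannon \cite{Can} called a Cayley graph almost convex if nearby points on a
sphere can be joined, inside the ball, by a path of bounded length. Allowing
the length to be sublinear in the radius gives the condition $P(2)$, which
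comes from Po\'enaru's work \cite{Po} on simple connectivity at infinity.
Asking only for a path shorter than the one through the center gives minimal
almost convexity \cite{Ka}. All three properties depend on the generating
set; see \cite{EH,EP}.

The tame combings of Mihalik and Tschantz \cite{MT} lead to a parallel
hierarchy which is better behaved under quasi-isometry. By work of Hermiller
and Meier \cite{HM}, as sharpened in \cite[Section~2.3]{CHST}, condition
$P(2)$ yields a 1-combing with a linear radial tameness function. Cleary,
Hermiller, Stein and Taback \cite{CHST} constructed such a combing for $F$
directly, and asked whether $F$ might have some convexity, even the minimal
kind, for a suitable generating set.

As far as we know, the published results on the convexity of $F$ are all
negative. For the standard two generators, Cleary and Taback \cite{CT} proved
that $F$ is not almost convex, and Belk and Bux \cite{BBux} proved that it is
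not minimally almost convex. Horak, Stein and Taback \cite{HST1,HST2} extended
the first result to every finite generating set contained in the standard
infinite one, and the second to those which contain $x_1$. Wladis \cite{Wl}
treated the groups $F(n)$.

We obtain a positive result by giving the generators different lengths. Put
$z=x_1x_0x_1^{-1}$, and assign to
\[
x_0,\quad x_1,\quad x_1x_0^{-1},\quad x_0^{-1}z,\quad zx_0^{-1},\quad z
\]
the weights $4,7,7,10,10,12$, respectively. Our main result,
Theorem~\ref{thm:main}, is that the resulting graph satisfies the almost
convexity condition $AC_f$ with $f(r)=C\sqrt r$. Thus $F$ acts freely and
cocompactly on a locally finite graph satisfying $P(2)$.
Theorem~\ref{thm:lower} shows that no function $f(r)=o(\sqrt r)$ works for
this graph.

There are two consequences for ordinary generating sets. The free product of
$F$ with a free group has a Cayley graph which satisfies $P(2)$ and is not
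almost convex, and so is a pair of the kind asked for in
\cite[Section~2.3]{CHST}. Also, for every $\varepsilon>0$ the group $F$ has a
finite presentation with radial tameness function $(1+\varepsilon)q+C$. This
should be compared with the function $4q+45$ of \cite[Theorem~5.4]{CHST}, and
with the function $q$ which characterizes almost convexity \cite{HM}. Our
proof of the main theorem needs the weights. We do not decide whether $F$
itself satisfies $P(2)$, or Cannon's condition, for an unweighted generating
set.

The earlier results rest on exact formulas for word length. We have no such
formula for our metric, and work instead with $1$-Lipschitz maps which
simplify a short interval of a forest diagram. A geodesic toward the center of
a ball of radius $r$ must, within distance $O(\sqrt r)$, reach an interval
whose simplification shortens the distance to the center. We simplify that
interval and walk back. Doing so from each of two nearby points produces
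enough room to connect them.

Section~\ref{sec:defs} recalls the convexity and combing conditions, and
Section~\ref{sec:F} describes our metric on $F$ in terms of forests. In
Section~\ref{sec:cut} we cut a path into two independent halves, and in
Section~\ref{sec:maps} we use this to study the simplifying maps.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and
Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. The consequences for
ordinary generating sets are derived in Section~\ref{sec:cor}.

\section{Convexity and combing conditions}\label{sec:defs}

\subsection{Almost convexity for weighted generating sets}

A \emph{weighted generating set} of a group $G$ is a finite generating set
with a positive integer weight attached to each element; these are used, for
instance, in \cite{NS}. Its graph is obtained from the Cayley graph by
subdividing each edge of weight $w$ into $w$ edges of length one. Let $B(r)$
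and $S(r)$ denote the ball and sphere of radius $r$ about the identity in this
graph. The condition $AC_f$ holds if, for all large $r$, any two vertices of
$S(r)$ at distance at most $2$ are joined in $B(r)$ by a path of length at
most $f(r)$. Cannon's almost convexity is $AC_f$ with $f$ constant, and $P(2)$
is $AC_f$ with $f(r)/r\to0$. When all weights are $1$ these are the usual
definitions.

\subsection{Tame combings}

Let $X$ be the Cayley complex of a finite presentation. A \emph{1-combing} is
a continuous map $\Psi\colon X^1\times[0,1]\to X$ such that $\Psi(p,\cdot)$ is
a path from the identity to $p$, lying in $X^1$ when $p$ is a vertex. Word
length extends to a \emph{level} function on $X$, which differs by a bounded
amount from the word length of any vertex of the same cell
\cite[Definition~2.1]{CHST}. A function $\rho$ is a \emph{radial tameness
function} for $\Psi$ if no combing path visits a point of level at most $q$
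after visiting a point of level greater than $\rho(q)$.

\section{Thompson's group $F$ and pointed forests}\label{sec:F}

General background on $F$ can be found in \cite{CFP}. Following Belk and Brown
\cite{BB}, we regard $F$ as the group, under composition, of piecewise linear
homeomorphisms of $\R$ which have finitely many breakpoints, all dyadic, have
powers of $2$ as slopes, and are integer translations near $\pm\infty$. The
standard generators are $x_0(t)=t-1$ and the map $x_1$ which equals $t$ for
$t\le0$, equals $t/2$ on $[0,2]$, and equals $t-1$ for $t\ge2$. From now on
$\Gamma$ is the graph of the weighted generating set of the introduction. It
is bipartite, since the weight of each generator is congruent modulo $2$ to
its exponent sum in $x_1$.

\subsection{States and steps}

We use a form of the forest diagrams of \cite{BB}. The \emph{leaves} are the
unit intervals $[i,i+1]$ with $i\in\Z$, and the points between consecutive
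leaves are \emph{gaps}. An \emph{interval} is a finite union of consecutive
leaves. The gaps \emph{of} an interval are its interior gaps together with its
two ends.

A \emph{forest} is a set of intervals, called \emph{nodes}, any two of which
are nested or have no leaf in common. Every leaf is a node. There are finitely
many other nodes, and each of them is the union $(A\,B)$ of a left child $A$
and a right child $B$; the gap between the children is the \emph{root} of the
node. The maximal nodes are the \emph{trees}. A gap is \emph{closed} if it is
a root, and \emph{open} otherwise, that is, if it separates two trees. We say
that two sets of leaves \emph{meet} if they share a leaf.

A \emph{state} is a forest with a \emph{pointer} on one of its trees, which we
indicate by square brackets. A \emph{step} is one of the following changes,
made in either direction. The rest of the forest, including all nodes inside
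$A$, $B$, $U$ and $W$, is unchanged.
\[
\begin{array}{llc}
\text{name}&\text{step}&\text{length}\\ \hline
\text{move}&[A]\,B\lr A\,[B]&4\\
\text{merge, split}&[A]\,B\lr[(A\,B)],\qquad A\,[B]\lr[(A\,B)]&7\\
\text{zip}&[(U\,A)]\,W\lr[U]\,(A\,W),\qquad (U\,A)\,[W]\lr U\,[(A\,W)]&10\\
\text{ride}&[(U\,A)]\,W\lr U\,[(A\,W)]&12
\end{array}
\]
Zips and rides are called \emph{rotations}, and they \emph{transfer} the node
$A$. A \emph{path} $\gamma$ is a sequence of steps, $\ell(\gamma)$ is its
length, and $d$ is the resulting metric. We also allow the midpoint of a move
as a \emph{generalized state}, whose pointer is at an open gap.

A step \emph{uses} the gaps which it crosses, opens or closes. Thus a rotation
uses two gaps, opening one and closing the other, and every other step uses
one. The following facts are immediate from the table, and will be applied
without further mention.

\begin{observation}
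If a step uses a gap, then in the state before or the state after the step,
this gap is open and is an end of the pointed tree. If a path does not use a
gap which is open at its start, then the pointer stays on one side of this
gap, and nothing changes on the other side. As long as a node is not
destroyed, nothing changes inside it.
\end{observation}

A state $\tau$ determines an element $f_\tau\in F$. It sends $[0,1]$ onto the
pointed tree and the other unit intervals, in order, onto the other trees. It
sends the two halves of the preimage of a node onto the children of that node,
and it is linear on the preimage of each leaf.

\begin{lemma}\label{lem:realize}
The map $\tau\mapsto f_\tau$ is injective, and carries each step to an edge of
the Cayley graph whose weight is the length of the step. Any finite set of
edge paths starting at elements $f_\tau$ becomes a set of paths of states
after trees are substituted for finitely many leaves, and this substitution
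acts on $F$ as a left translation. Every edge path of length $\ell$ in
$\Gamma$ between group elements has a translate which is a path of states,
all of whose pointed trees and non-leaf nodes lie in one interval of at most
$\ell+1$ leaves.
\end{lemma}

\begin{proof}
The nodes of $\tau$ are those images of standard dyadic intervals of length at
most one which are unions of leaves, so $f_\tau$ determines $\tau$. Right
multiplication by $x_0$ moves the pointer left. Multiplication by $x_1$ or
$x_1x_0^{-1}$ splits the pointed tree, leaving the pointer on the left or the
right child. Hence $z=x_1(x_1x_0^{-1})^{-1}$ is the ride
$U\,[(A\,W)]\to[(U\,A)]\,W$, and $x_0^{-1}z$ and $zx_0^{-1}$ are the two zips.

An edge at $f_\tau$ fails to come from a step only if it calls for splitting a
leaf. In that case replace this leaf by a node with two leaves in all states
obtained so far. This multiplies each $f_\tau$ on the left by the element
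which doubles the leaf. For the last assertion, start at the identity; each
edge adds at most two leaves to the interval required.
\end{proof}

\subsection{Estimates for the metric}

\begin{lemma}\label{lem:rearrange}
Suppose two generalized states have $m$ consecutive nodes in common, whose
union $I$ is a union of trees in both and contains both pointers. If the
forests agree outside $I$ and inside each of these nodes, then the distance
between the states is at most $30m$.
\end{lemma}

\begin{proof}
From either state, move to the first tree in $I$ and sweep to the right,
splitting until the $m$ nodes are trees and the pointer is on the last one.
This has length at most $4m+7m+4m$.
\end{proof}

\begin{lemma}\label{lem:used}
If a gap is open at the start of a path and lies between two gaps used by the
path, then it is used. A geodesic which uses $u$ distinct gaps has length at
most $30(u+1)$.
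\end{lemma}

\begin{proof}
All steps occur on one side of an unused open gap, which gives the first
statement. Let $I$ be bounded by the nearest unused open gaps on either side
of the pointer. The used gaps divide $I$ into $u+1$ intervals. An unused
closed gap is the root of a node which is never destroyed, and so has no used
interior gap. It follows that each of the $u+1$ intervals is a node throughout
the path, and Lemma~\ref{lem:rearrange} applies.
\end{proof}

To \emph{delete} a set of leaves from a generalized state, remove these leaves
from every node and close up the line. If the whole pointed tree disappears,
put the pointer at the gap where it was. Contractions of this kind are
familiar from the study of rotation distance; compare \cite{STT}.

\begin{lemma}\label{lem:delete}
Deleting a fixed set of leaves is $1$-Lipschitz, and so is substituting a
fixed tree for a fixed leaf.
\end{lemma}

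\begin{proof}
Substitution carries steps to steps. Under deletion a move becomes a move,
half a move, or nothing, and a merge becomes a merge or at most half a move. A
rotation in which $U$, $A$ and $W$ all survive remains a rotation of the same
kind. Any other rotation becomes at most one move, or one merge or split
together with at most half a move, and so has length at most $9$.
\end{proof}

\section{Cutting a path into two halves}\label{sec:cut}

Fix an interval $K$, and let $L$ and $R$ be the half-lines of leaves to its
left and right. A gap which is not a gap of $K$ is a \emph{left} or a
\emph{right} gap. For a state $\tau$, let $\tau_R$ be its restriction to $R$,
with the pointer on the first tree if the pointed tree of $\tau$ does not meet
$R$. Define $\tau_L$ symmetrically.

Let $\gamma$ be a path from $\alpha$ to $\beta$, and suppose that in each of
$\alpha$ and $\beta$ some gap of $K$ is open. We will replace $\gamma$ by a
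path on $L$ and a path on $R$, and keep track of the length saved. Simple
restriction is not enough, since one rotation can use both a left and a right
gap.

Call a node \emph{mixed} if it meets $K$ and its root is a left or right gap.
A mixed node is \emph{temporary} if it is created and later destroyed by
$\gamma$; a node which is created again counts as a new node. Suppose that
$\nu=(Z\,W)$ is mixed and its root is a right gap, so that $Z$ meets both $K$
and $R$. The steps which create or destroy $\nu$ have the following types. The
last column is explained in the proof of Lemma~\ref{lem:cut}.
\[
\begin{array}{clcc}
\text{type}&\text{step}&\text{length}&\text{new length}\\ \hline
\text{(a)}&[Z]\,W\lr[\nu]&7&4\\
\text{(b)}&Z\,[W]\lr[\nu]&7&0\\
\text{(c)}&[Z]\,(W\,Y)\lr[\nu]\,Y&10&11\\
\text{(d)}&Z\,[(W\,Y)]\lr\nu\,[Y]\ \text{ or }\ [\nu]\,Y&10\text{ or }12&7\\
\text{(e)}&(U\,Z)\,[W]\lr U\,[\nu]&10&0\\
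\text{(f)}&[(U\,Z)]\,W\lr[U]\,\nu&10&4\\
\text{(g)}&[(U\,Z)]\,W\lr U\,[\nu]&12&4
\end{array}
\]
For nodes rooted at left gaps we use the mirror images. A temporary mixed node
is \emph{discarded} unless it is both created and destroyed by steps of
type~(c).

For a state $\tau$ of $\gamma$, we define a state $\tau^*$ on $R$. Cut $R$ at
the roots of the discarded nodes present in $\tau$. The nodes of $\tau^*$ are
the intersections of the nodes of $\tau$ with the resulting segments. Let
$\Sigma$ be the tree of $\tau$ which contains the first leaf of $R$. If the
pointed tree of $\tau$ lies to the right of $\Sigma$, then it is also pointed
in $\tau^*$. Otherwise the pointer of $\tau^*$ is on the last tree inside
$\Sigma$. Note that $\tau^*=\tau_R$ if no discarded node rooted at a right gap
is present, and in particular at $\alpha$ and $\beta$.

\begin{lemma}\label{lem:cut}
There are paths $\gamma_L$ from $\alpha_L$ to $\beta_L$ and $\gamma_R$ from
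$\alpha_R$ to $\beta_R$, and a number $\sav(e)\ge0$ for each step $e$ of
$\gamma$, such that
\[
\ell(\gamma_L)+\ell(\gamma_R)=\ell(\gamma)-\sum_e\sav(e),
\]
and the following hold.
\begin{enumerate}
\item The path $\gamma_R$ passes in order through the states $\tau^*$. A step
which creates a node rooted at a right gap, other than a discarded node,
corresponds to a single merge or rotation of $\gamma_R$.
\item If $e$ uses only gaps of $K$, then $\sav(e)$ is the length of $e$.
\item If $e$ is a rotation using exactly one gap of $K$, then $\sav(e)\ge3$.
If its other gap is the root of a temporary mixed node, then $e$ has type
{\rm(e)}, {\rm(f)} or {\rm(g)}, and $\sav(e)$ is at least $9$, $5$ or $7$,
respectively.
\item If a mixed node is created by a step of type {\rm(b)} or {\rm(d)} and
destroyed by a step of type {\rm(e)}, then these steps save at least $3$ and
$10$, respectively, provided that the second uses a gap of $K$.
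\end{enumerate}
\end{lemma}

\begin{proof}
We describe how $\tau^*$ changes under a step $e$. For a node $Z$ containing
the first leaf of $R$, let $Z^*$ be the last of the nodes into which it is
cut.

If $e$ uses no right gap, then $\tau^*$ does not change. Suppose next that $e$
uses a right gap, but does not create or destroy a discarded node rooted
there. If $e$ uses only right gaps, then $\tau^*$ changes by a step of the
same kind, with $Z^*$ taking the place of a node $Z$ as above. If $e$ is a
rotation using just one right gap, then $\tau^*$ changes by a merge or split,
of length $7$.

Finally suppose that $e$ creates a discarded node $\nu=(Z\,W)$ rooted at a
right gap; destruction is the reverse. Afterwards $Z^*$ and $W$ are adjacent
trees of $\tau^*$, and a pointer on $\nu$ or to its left corresponds to a
pointer on $W$. So $\tau^*$ is unchanged in types (b) and (e). It changes by a
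move in types (a), (f) and (g), by a split in type (d), and by a move followed
by a split in type (c). These are the new lengths in the table.

This defines $\gamma_R$, and $\gamma_L$ is defined symmetrically. Charge each
step $e$ the total length of the steps which replace it in the two paths, with
one adjustment. If a discarded node is created or destroyed by a step of type
(c), shift one unit of charge from that step to the step at the other end of
the life of the node. The latter is not of type (c). Let $\sav(e)$ be the
length of $e$ minus its charge.

The table shows that $\sav(e)\ge0$, unless perhaps $e$ uses both a left and a
right gap. In that case the node which $e$ destroys and the node which it
creates each have all gaps of $K$ in their interior. They are therefore absent
from $\alpha$ and $\beta$, so both are temporary. For each of them $e$ has
type (e), (f) or (g), so both are discarded, and the charge is at most $5+5$.
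Statements (1)--(4) now follow from the construction and the table.
\end{proof}

Call a state \emph{close to $K$} if some open gap of $K$ is separated from the
pointed tree by at most one tree. Deleting $K$ from such a state $\tau$ leaves
the forests of $\tau_L$ and $\tau_R$ side by side. The pointer of the result,
and the pointers of $\tau_L$ and $\tau_R$, are all within two trees of the
junction. Every step which uses a gap of $K$ begins or ends at a state close
to $K$.

\section{Fusing and packing}\label{sec:maps}

Fix a state $g$, which will be the center of a ball, and put
$h(\tau)=d(\tau,g)$. The letter $c$ denotes a sufficiently large absolute
constant, which we take to be a positive integer.

\subsection{Fusing a part of $g$}

\begin{definition}
A \emph{tail} is a half-line which is a union of trees of $g$ and does not
contain the pointed tree. A \emph{part} is a node of $g$ or a tail. For a part
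$P$, the \emph{fusing map} $\phi_P$ is defined as follows. If $P$ is a node,
delete all its leaves but the last, and substitute for this leaf the tree which
$g$ has on $P$. If $P$ is a tail, delete $P$ and then adjoin the trees which
$g$ has on $P$. We say that $P$ is \emph{finished} in $\tau$ if
$\phi_P\tau=\tau$.
\end{definition}

Since $\phi_P$ is $1$-Lipschitz and fixes $g$, it never increases $h$. Two
parts are nested or do not meet, and if $P'\subseteq P$ then
$\phi_P\phi_{P'}=\phi_{P'}\phi_P=\phi_P$. Thus fusing maps commute.

\begin{lemma}\label{lem:fuse}
If a path $\gamma$ from $\tau$ to $g$ uses $u$ interior gaps of a part $P$,
then $h(\phi_P\tau)\le\ell(\gamma)-u+c$.
\end{lemma}

\begin{proof}
We may assume $u>0$. If $P$ is a node, let $K$ be $P$ without its last leaf.
If $P$ is a tail, let $K\subset P$ be an interval containing the $u$ gaps. Let
$\alpha$ and $\beta$ be the first and last states of $\gamma$ close to $K$.
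Delete $K$ from $\gamma$, and replace the portion between $\alpha$ and $\beta$
by $\gamma_L$ followed by $\gamma_R$, together with a bounded number of moves
near the junction. All but at most two of the steps using gaps of $K$ lie in
this portion, and each saves at least $3$ for each such gap that it uses.
Finally, $\phi_P$ is deletion of $K$ followed by a $1$-Lipschitz map.
\end{proof}

\subsection{Packing a block of $g$}

A long geodesic need not come near any large part of $g$ which could be
finished. The second kind of map handles this situation, by storing
consecutive nodes in the order in which they will be needed.

\begin{definition}
A \emph{left block} is an interval $J=A_1\cup\dots\cup A_m$ with $m\ge2$,
where the \emph{pieces} $A_j$ are consecutive nodes of $g$, and either
\begin{enumerate}
\item[(i)] every $A_j$ is a left child in $g$, or
\item[(ii)] every $A_j$ is a tree of $g$ to the right of the pointer.
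\end{enumerate}
Its \emph{cap} $Q$ is the parent of $A_m$ in case {\rm(i)}, and the tail
beginning with $A_m$ in case {\rm(ii)}. Its \emph{joints} are the gaps $k_j$
between $A_j$ and $A_{j+1}$. A joint is \emph{trailing} in a state $\tau$ if
it is open and to the left of the pointer, and $b(\tau)$ is the number of
trailing joints.

Put $V_1=A_1$ and $V_j=(V_{j-1}\,A_j)$, where each piece carries its tree from
$g$. The \emph{packing map} $\phi_J$ deletes all leaves of $J$ but the last,
and substitutes $V_m$ for that leaf. Right blocks are the mirror images of
left blocks.
\end{definition}

A packing map is $1$-Lipschitz but does not fix $g$. The next lemma bounds the
harm which it can do, and shows that it often helps. The weights were chosen
to make this lemma true.

\begin{lemma}\label{lem:pack}
Let $J$ be a left block and $\gamma$ a path from $\tau$ to $g$. Let $\gamma_0$
be an initial segment of $\gamma$, possibly of length zero, in no state of
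which the cap is finished.
\begin{enumerate}
\item We have $h(\phi_J\tau)\le\ell(\gamma)+3b(\tau)+c$.
\item If $\gamma_0$ uses every joint trailing in $\tau$, and uses $u$ interior
gaps of $A_1\cup\dots\cup A_{m-1}$, then
$h(\phi_J\tau)\le\ell(\gamma)-3b(\tau)-u+c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be $J$ without its last leaf. We build a path from $\phi_J\tau$ to
$g$, and then pay for unpacking $V_m$ with the savings of Lemma~\ref{lem:cut}.

In case (i), let $Q_j=(A_j\,P_j)$ be the parent of $A_j$ in $g$. For $j<m$ the
right child $P_j$ begins where $A_{j+1}$ does, and hence contains $Q_{j+1}$.
Let $e_j$ be the last step of $\gamma$ which creates $Q_j$. Since $Q=Q_m$ is
unfinished throughout $\gamma_0$, these steps exist and occur after
$\gamma_0$, in the order $e_m,\dots,e_1$. The state after $e_m$ is close to
$K$. Let $\beta$ be the state after $e_1$, which is also close to $K$.

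In case (ii), let $\beta=g$. The path $\gamma$ uses $k_{m-1}$, and $Q$ is
finished after the last step which does so. This step therefore comes after
$\gamma_0$.

In both cases let $\alpha$ be the first state of $\gamma$ close to $K$, and
apply Lemma~\ref{lem:cut} between $\alpha$ and $\beta$.

\medskip
\noindent\emph{Step 1: the new path.}
Follow the image of $\gamma$ from $\phi_J\tau$ to $\phi_J\alpha$. The forest
now consists of those of $\alpha_L$ and $\alpha_R$, with $V_m$ in place of the
first leaf of $R$. In what follows we omit a bounded number of moves near the
junction.

In case (ii), follow $\gamma_R$, which ends with the pointer on $V_m$. Make
$m-1$ splits, each leaving the pointer on the left child, and then follow
$\gamma_L$. This leads to $g$. Put $\lambda_j=7$ for all $j$.

In case (i), follow $\gamma_L$ and then $\gamma_R$, with the following
insertions. At the state corresponding to the one after $e_m$, the first tree
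on the right is $(V_m\,P_m)$, and the pointer is on it or next to it. Replace
it by the two trees $V_{m-1}$ and $Q_m$, and visit $Q_m$ with the pointer; this
has bounded cost. Then for $j=m-1,\dots,1$, wait until $\gamma_R$ has created
$P_j\cap R$ for good and has its pointer on this tree. In the new path this
tree is $P_j$, and we insert the zip
\[
(V_{j-1}\,A_j)\,[P_j]\ \longrightarrow\ V_{j-1}\,[Q_j],
\]
or a merge if $j=1$. From then on $Q_j$ takes the place of $P_j\cap R$.
Several of these insertions may occur at the same state. This leads to
$\beta$, and we finish along $\gamma$.

We must ensure that the pointer does visit $P_j\cap R$. Call $j$ \emph{served}
if there is a state $\tau'$ of $\gamma$, after the last creation of $P_j$, for
which $P_j\cap R$ is the pointed tree of $(\tau')^*$. If $j$ is not served, a
visit can be arranged at an extra cost of at most $6$. Indeed, if
$P_j\cap R=Q_m\cap R$ it has been arranged already. Otherwise $P_j\cap R$ is
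created for good by a merge or rotation of $\gamma_R$. This leaves the pointer
on it, unless the step is a zip with the pointer staying on the right. Such a
zip can be replaced by a ride followed by a move, and $12+4-10=6$. Put
$\lambda_j=10$ if $j$ is served, and $\lambda_j=16$ if not.

In both cases we have shown that
\begin{equation}\label{eq:cost}
h(\phi_J\tau)\le\ell(\gamma)-\sum_e\sav(e)+\sum_{j<m}\lambda_j+O(1).
\end{equation}

\medskip
\noindent\emph{Step 2: payments.}
A step between $\alpha$ and $\beta$ which uses exactly one gap of $K$ pays its
saving to that gap. A rotation which uses two gaps of $K$ saves at least $10$.
If it belongs to $\gamma_0$, it pays $5$ to each. Otherwise it pays $3$ to the
gap it opens and $7$ to the gap it closes in case (i), and the other way round
in case (ii). So every use of a gap of $K$ pays at least $3$.

Call a joint $k_j$ \emph{regular} if $j\le m-2$ and it is not used before
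$\alpha$. At most three joints are not regular, since only the step ending at
$\alpha$ can use a gap of $K$ before $\alpha$.

\medskip
\noindent\emph{Claim. Let $k=k_j$ be regular and let $\tau'$ be a state of
$\gamma_0$. The steps after $\tau'$ pay $k$ at least $\lambda_j-3$, and at
least $\lambda_j$ if $k$ is not trailing in $\tau'$.}

\medskip
Consider case (i), and let $e$ be the last step creating $P_j$. It comes after
$\gamma_0$ and leaves $k$ open. If $k$ is closed in $\tau'$, or is open and to
the right of the pointer, then it must be used after $\tau'$ and no later than
$e$, which pays $3$. It remains to show that the steps after $e$ pay $7$ if
$j$ is served and $13$ if not.

If $e_j$ is a merge, or a rotation transferring $A_j$, then it pays at least
$7$. It leaves the pointer on $Q_j$ or to its left, so $j$ is served.
Otherwise $e_j$ transfers $P_j$, and destroys a temporary mixed node
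$\nu=(P_j\,W)$ which was created after $e$. There are three possibilities.
\begin{itemize}
\item If $e_j$ has type (g), then it pays at least $7$ and $j$ is served.
\item If $e_j$ has type (f), then it pays at least $5$ and $j$ is served. Just
before $e_j$ the pointer is to the left of $k$. The creation of $\nu$ either
uses $k$ or has the pointer to the right of $k$. So $k$ is used strictly
between $e$ and $e_j$, which pays another $3$.
\item If $e_j$ has type (e), then it pays at least $9$. If $\nu$ was created
by a step of type (a), (c), (f) or (g), then the state just before that step
shows that $j$ is served. If it was created by a step of type (e), then that
step uses $k$ and pays at least $9$ more. If it was created by a step of type
(b) or (d), then that step uses no gap of $K$. We let it pay its saving to $k$
as well, and the total is at least $13$ by Lemma~\ref{lem:cut}(4).
\end{itemize}

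In case (ii), the last use of $k$ is no earlier than the last use of
$k_{m-1}$, since the pointer of $g$ is to the left of $k$. So it comes after
$\gamma_0$, and it is either a move to the left or an opening. A move pays
$4$, and $k$ is trailing just before it. If $k$ is not trailing in $\tau'$,
there is thus an earlier use after $\tau'$, which pays another $3$.

An opening pays at least $7$, unless perhaps it is a rotation using no other
gap of $K$. Such a rotation creates a mixed node $\nu$, which is temporary
because $g$ has no mixed nodes. It cannot have type (f), since $k$ would then
separate the pointer from $\nu$ for the rest of $\gamma$. So it too pays at
least $7$. This proves the claim.

Taking $\tau'=\tau$ and using \eqref{eq:cost} gives (1).

\medskip
\noindent\emph{Step 3: the surplus.}
Each use of a regular joint $k$ in $\gamma_0$ pays at least $4$, unless it is
a rotation whose other gap is the root of a mixed node $\nu$ which is not
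temporary. Call such a use \emph{cheap}.

A cheap use cannot open $k$. If it did, then $\nu$ would be created, with $k$
as an end, and would survive to $\beta$. This is impossible in case (ii). In
case (i) the left end of $J$ is open in $\beta$, so $\nu$ would be a finished
node inside $Q_1$ containing $A_{m-1}$ and the last leaf of $J$. It would then
contain $Q$, which is not finished in $\gamma_0$.

So a cheap use closes $k$ and destroys a mixed node of $\alpha$. The remaining
mixed nodes of $\alpha$ on that side of $K$ lie inside the new node with root
$k$, and cannot be destroyed until $k$ is used again. Hence there are at most
two regular joints whose only use in $\gamma_0$ is cheap.

Let $k_j$ be any other regular joint used by $\gamma_0$, and apply the claim
to the last state $\tau'$ of $\gamma_0$. If $\gamma_0$ uses $k_j$ at least
twice, then two successive uses cannot both be cheap, so the total paid to
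$k_j$ is at least $7+\lambda_j-3$. If $\gamma_0$ uses it once, then this use
pays at least $4$, and $k_j$ is not trailing in both $\tau$ and $\tau'$. In
either case $k_j$ receives at least $\lambda_j+1$, and at least $\lambda_j+4$
if it is trailing in $\tau$.

Under the hypothesis of (2), a regular joint not used by $\gamma_0$ is not
trailing in $\tau$, and so receives at least $\lambda_j$. Each gap counted by
$u$ which is not a joint receives at least $3$, with at most two exceptions.
Now (2) follows from \eqref{eq:cost}.
\end{proof}

\section{The graph $\Gamma$ satisfies Po\'enaru's condition}\label{sec:main}

In this section we prove our main result.

\begin{theorem}\label{thm:main}
There is a constant $C$ with the following property. For every vertex $o$ of
$\Gamma$ and every $r\ge1$, any two vertices at distance $r$ from $o$ and at
distance at most $2$ from each other are joined, in the ball of radius $r$
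about $o$, by a path of length at most $C\sqrt r$. In particular, $F$
satisfies $P(2)$ with respect to a finite weighted generating set.
\end{theorem}

It is enough to prove a version in which the path may leave the ball by a
fixed amount.

\begin{proposition}\label{prop:coarse}
For every $D$ there is a constant $C_D$ as follows. If $g,x,y\in F$ satisfy
$d(x,y)\le D$, and $r=\max\{d(g,x),d(g,y)\}$, then $x$ and $y$ are joined by a
path of length at most $C_D\sqrt r$ in the ball of radius $r+6$ about $g$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from the proposition]
If $r\le50$, go through $o$. Otherwise, from each of the two vertices follow a
geodesic toward $o$ for $30$ edges, and then on to the first group element.
This gives $x,y\in F$ with $d(x,y)\le84$. Choose $g\in F$ within distance $6$
of $o$. Then $x$ and $y$ are within $r-24$ of $g$, so the path given by the
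proposition stays within $r-12$ of $o$.
\end{proof}

For the rest of the section, fix $D$, $g$, $x$ and $y$. Choose geodesics
$\gamma_x$ and $\gamma_y$ from $x$ and $y$ to $g$, and a geodesic $\pi$ from
$x$ to $y$. Let $n\le2r+D+1$ be one more than their total length. Implied
constants may depend on $D$. We may assume that $n$ is large, since otherwise
the path through $g$ will do.

By Lemma~\ref{lem:realize} we may regard these three paths as geodesic paths
of states, supported in an interval of $n$ leaves. At most $3n$ different
nodes in this interval occur along them. The \emph{load} of a gap is the
number of these nodes having it as an end, so the total load is at most $6n$.

\subsection{Finding an interval to simplify}

It is convenient to treat a node $J$ of $g$ together with the blocks. In that
case $\phi_J$ is the fusing map, there is no cap, and $b=0$.

\begin{lemma}\label{lem:site}
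For all positive integers $M$ and $a$ there is a constant $C'$ such that the
following holds for large $n$. Let $\mathcal B$ be a set of at most $a\sqrt n$
gaps. Then there is an initial segment $\gamma_0$ of $\gamma_x$, of length at
most $C'\sqrt n$, for which one of the following is true.
\begin{enumerate}
\item[(A)] Some part $P$ is finished in a state of $\gamma_0$, and
$h(\phi_Px)\le h(x)-M$.
\item[(B)] There is a node or block $J$ of $g$, with an interior gap used by
$\gamma_0$, such that
\[
h(\phi_Jx)\le h(x)-3b(x)-M\qquad\text{and}\qquad b(x)\le2(M+c).
\]
The gaps of $J$ lie outside $\mathcal B$ and have total load at most
$\sqrt n$, and the cap of $J$ is not finished in $x$.
\end{enumerate}
The same holds with $y$ in place of $x$.
\end{lemma}

\begin{proof}
Put $N=M+c$. By adding at most $6\sqrt n$ gaps to $\mathcal B$, chosen
greedily from left to right, we may assume that every run of consecutive gaps
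outside $\mathcal B$ has total load at most $\sqrt n$. There are $O(\sqrt n)$
maximal runs. By Lemma~\ref{lem:used} we can choose $\gamma_0$ of length
$O(\sqrt n)$ which uses at least $40N$ gaps in a single run. In this proof,
``used'' refers to $\gamma_0$. Let $I$ be the interval whose ends are the
first and last used gaps of this run. Every gap of $I$ which is open in $x$ is
used.

If a part with at least $N$ used interior gaps is finished in a state of
$\gamma_0$, then (A) holds by Lemma~\ref{lem:fuse}. If a node of $g$ inside
$I$ has at least $N$ used interior gaps, then (B) holds by the same lemma.
Suppose that neither occurs.

Consider the maximal nodes of $g$ inside $I$. If one of them is a left child,
then its parent extends beyond the right end of $I$, and so all later ones are
left children too. The mirror statement also holds. From left to right these
nodes therefore consist of right children, trees to the left of the pointer,
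the pointed tree, trees to the right of the pointer, and left children, where
any group may be empty. One of the five groups has at least $6N$ used interior
gaps. It is not a single node, so by symmetry we may take it to be a left
block $A_1\cup\dots\cup A_m$.

Let $j$ be largest such that $A_j\cup\dots\cup A_m$ has at least $N$ used
interior gaps. It has fewer than $2N$. So there is a largest $i<j$ such that
$A_i\cup\dots\cup A_{j-1}$ has at least $N$ used interior gaps, and this too
has fewer than $2N$. Put $J=A_i\cup\dots\cup A_j$. Its cap contains
$A_j\cup\dots\cup A_m$, and so is finished in no state of $\gamma_0$. Its
joints which are open in $x$ are used, so $b(x)\le2N$.
Lemma~\ref{lem:pack}(2) now gives (B).
\end{proof}

\subsection{Detours}

A \emph{chain} is a sequence of generalized states with consecutive distances
at most $12$, and its length is the sum of these distances. Fusing and packing
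carry chains to chains which are no longer. Call a state or chain \emph{low}
if $h\le r$ on it. To prove Proposition~\ref{prop:coarse} it suffices to join
$x$ to $y$ by a low chain of length $O(\sqrt n)$.

We always apply Lemma~\ref{lem:site} with $M\ge D+c$. We also always put into
$\mathcal B$ the gaps used by $\pi$, and those used by the steps of $\gamma_x$
and $\gamma_y$ which begin before time $100\sqrt n$. Each outcome of the lemma
for $x$ then gives a map $\phi$ and a low chain $\Delta_x$ from $x$ to
$\phi x$, of length $O(\sqrt n)$, which we call a \emph{detour}. Note that
$\phi\pi$ is low, since $h(\phi x)\le r-D$.

In outcome (A), put $\phi=\phi_P$. The detour follows $\gamma_x$ until $P$ is
finished, and returns along the image under $\phi$ of this \emph{outward
segment}. It is low because fusing does not increase $h$.

In outcome (B), put $\phi=\phi_J$. Call a state \emph{early for $J$} if it
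lies on $\pi$, or lies on $\gamma_x$ or $\gamma_y$ before that geodesic has
used a gap of $J$. The trailing joints of an early state are those of $x$. Its
cap is unfinished, since the root of the cap in case (i), and its boundary in
case (ii), is a gap of $J$ and has not been used. Thus for an early state
$\tau$ at time $s$ on either geodesic, Lemma~\ref{lem:pack}(1) gives
\begin{equation}\label{eq:late}
h(\phi\tau)\le r-s+3b(x)+c.
\end{equation}
This is trivially true when $J$ is a node. Since $\phi$ is $1$-Lipschitz, we
also have $h(\phi\tau)\le r-3b(x)-M+D+s$. Averaging the two bounds, we obtain
\begin{equation}\label{eq:early}
h(\phi\tau)\le r-\tfrac12(M-D-c)\le r
\qquad\text{for every state $\tau$ early for $J$.}
\end{equation}
For states of $\pi$ this follows from the Lipschitz bound alone.

The outward segment is now the portion of $\gamma_x$ up to its last early
state $\tau$, which occurs at a time $s\ge100\sqrt n$. In $\tau$ or in the
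next state, a gap of $J$ is open and is an end of the pointed tree. In that
state every node meeting $J$ has an end at a gap of $J$, so there are at most
$\sqrt n$ such nodes. The map $\phi$ merely rearranges the leaves of $J$ and
those children of these nodes which do not meet $J$. By
Lemma~\ref{lem:rearrange},
\[
d(\tau,\phi\tau)\le30\sqrt n+24\le54\sqrt n .
\]
The detour consists of the outward segment, a geodesic from $\tau$ to
$\phi\tau$ which we call the \emph{bridge}, and the image of the outward
segment in reverse. The bridge is low because $h(\tau)\le r-100\sqrt n$, and
the return is low by \eqref{eq:early}.

The same construction works along $\gamma_y$, with the same map $\phi$, if
$\gamma_y$ uses a gap of $J$ within time $O(\sqrt n)$. Of course the roles of
$x$ and $y$ can be exchanged throughout.

\subsection{Combining two detours}

\begin{proof}[Proof of Proposition~\ref{prop:coarse}]
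We look for detours $\Delta_x$ and $\Delta_y$ whose maps $\phi$ and $\psi$
commute, and use the chain
\[
x\xrightarrow{\ \Delta_x\ }\phi x\xrightarrow{\ \phi\pi\ }\phi y
\xrightarrow{\ \phi\Delta_y\ }\phi\psi y\xleftarrow{\ \phi\psi\pi\ }\psi\phi x
\xleftarrow{\ \psi\Delta_x\ }\psi x\xrightarrow{\ \psi\pi\ }\psi y
\xleftarrow{\ \Delta_y\ }y .
\]
It has length $O(\sqrt n)$, and we must arrange that $\phi\Delta_y$,
$\phi\psi\pi$ and $\psi\Delta_x$ are low. Note that two of our maps commute
whenever their defining sets of leaves do not meet.

Apply Lemma~\ref{lem:site} to $y$. If the outcome is (B), call the interval
$J_y$, the map $\psi$, and the number of trailing joints $b_y$. Then apply the
lemma to $x$, with $M\ge D+3c+6b_y$. This time also put into $\mathcal B$ the
gaps of $J_y$, the ends of its cap, and the gaps used by the outward segment
of $y$. This is allowed, since $b_y$ is bounded and $J_y$ has at most
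$\sqrt n$ gaps.

\medskip
\noindent\emph{Case 1. One of these applications has outcome {\rm(A)}.}
After renaming, $x$ has a detour with map $\phi=\phi_P$ and outward segment of
length $s=O(\sqrt n)$. Then $d(y,\phi y)\le2s+2D$, so by Lemma~\ref{lem:fuse}
the geodesic $\gamma_y$ uses at most $2s+2D+c$ interior gaps of $P$. Apply
Lemma~\ref{lem:site} to $y$ afresh, adding to $\mathcal B$ these gaps, the
ends of $P$, and the gaps used by the outward segment of $x$. Let $\psi$ be
the resulting map. Since $\phi$ does not increase $h$, the chains
$\phi\Delta_y$ and $\phi\psi\pi$ are low.

If the outcome is (A), then $\psi$ commutes with $\phi$ and does not increase
$h$, and we are done. If it is (B), then the interval has an interior gap used
by $\gamma_y$ and no gap in $\mathcal B$. So it does not meet $P$, and the
maps commute. The outward segment of $x$ is early for this interval, so its
image under $\psi$ is low by \eqref{eq:early}. Hence so is its image under
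$\phi\psi=\psi\phi$. These two images make up $\psi\Delta_x$.

\medskip
\noindent\emph{Case 2. Both outcomes are {\rm(B)}.}
Let $J_x$ and $\phi$ be the interval and map obtained for $x$. If the outward
segment of $x$ uses a gap of $J_y$, then $x$ also has a detour with map
$\psi$. In that event the two detours and $\psi\pi$ join $x$ to $y$.

Otherwise every state $\tau$ of $\pi$ and of the two outward segments is early
for both intervals. The intervals do not meet, so $\phi$ and $\psi$ commute,
and $\phi\tau$ and $\psi\tau$ are low by \eqref{eq:early}. The image of either
bridge under the other map has length at most $54\sqrt n$, and by
\eqref{eq:late} it starts at a state with $h\le r-100\sqrt n+O(1)$. So it is
low as well. It remains to show that $\psi\phi\tau$ is low. This is clear if
either map is a fusing map, so assume that both are packing maps.

We claim that the cap $Q$ of $J_y$ is unfinished in $\phi\tau$. No end of $Q$
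is a gap of $J_x$. If $J_x$ lies inside $Q$, then the claim holds because
$J_x$ is a node of $\phi\tau$ but not of $g$. Otherwise $J_x$ contains no leaf
in or adjacent to $Q$, so $\phi$ does not affect whether $Q$ is finished. The
trailing joints of $J_y$ are likewise the same in $\phi\tau$ as in $\tau$.

If the pointer of $\phi\tau$ is at a gap, then this is not a gap of $J_y$, and
half a move changes neither of these facts. We absorb its cost into $c$. By
Lemma~\ref{lem:pack}(1) and \eqref{eq:early},
\[
h(\psi\phi\tau)\le h(\phi\tau)+3b_y+c\le r-\tfrac12(M-D-c)+3b_y+c\le r .
\qedhere
\]
\end{proof}

\section{The square root is sharp}\label{sec:lower}

\begin{theorem}\label{thm:lower}
If $\Gamma$ satisfies $AC_f$, then $\limsup_{r\to\infty}f(r)/\sqrt r>0$. In
particular, $\Gamma$ is not almost convex.
\end{theorem}

\begin{proof}
Let $k$ be large. Let $g$ be the state whose trees are all leaves, with the
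pointer on the leaf $O=[0,1]$, so that $f_g$ is the identity. Consider the
forest which has, immediately to the right of $O$, a row of $k$ trees of the
form $(\cdots((a_1\,a_2)\,a_3)\cdots a_k)$, each with $k$ leaves, and has the
mirror image of this row to the left of $O$. Call the $2k$ nodes with two
leaves \emph{cherries}. Let $\xi_j$ be this forest with the pointer $j$ trees
to the right of $O$, and put $H=14k^2+2k$.

From $\xi_5$, move to the right end of the row and return to $O$, splitting
each tree on the way back; then do the same on the left. This shows that
\[
h(\xi_{\pm5})\le4(k-5)+4k+2k\bigl(7(k-1)+4\bigr)=H-20 .
\]

We claim that $h(\tau)\ge H-1$ for every state $\tau$ with $d(\tau,\xi_0)<k$
whose pointed tree contains $O$. Such a state is fewer than $k/4$ steps from
$\xi_0$, so it still has all the cherries and the two outermost trees of the
rows. Take a path from $\tau$ to $g$. Charge each move, merge or split to its
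gap, and for each rotation charge $7$ to the gap opened and $3$ to the gap
closed. Consider the $2k^2$ interior gaps of the union of $O$ and the two
rows. One which is closed in $\tau$ is charged at least $7$. One which is open
separates the pointer from an outermost tree, and so is used. It is then
either crossed twice, or closed and opened again, and is charged at least $8$.

Moreover, some gap between any two consecutive cherries is charged at least
$8$. This is clear if one of these gaps is open in $\tau$. If not, consider
the root of the smallest node containing both cherries. When it is first
opened both cherries are still present, on opposite sides of it, so it must be
used again. The total charge is thus at least $7\cdot2k^2+2k-1$, which proves
the claim.

Let $\lambda$ be the maximum of $f(r)$ for $H-20\le r<H$. The ten moves from
$\xi_{-5}$ to $\xi_5$ form a path in $B(H)$. We push it inward as in
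\cite{Can}. Since $\Gamma$ is bipartite, a vertex of the path on the outermost
sphere has both its neighbors on the next sphere, and $AC_f$ lets us bypass
it. After $20$ rounds we have a path in $B(H-20)$ which stays within
$20+20\lambda$ of $\xi_0$, and we may take it to be embedded.

Use Lemma~\ref{lem:realize} to realize this path by states, together with
geodesics from $g$ and from $\xi_0$ to each of its group elements. Then delete
all but one leaf from each substituted tree. By Lemma~\ref{lem:delete} we get
a path of states from $\xi_{-5}$ to $\xi_5$ on which $h\le H-14$, staying
within $26+20\lambda$ of $\xi_0$. Successive pointed trees meet or are
adjacent, so some pointed tree contains $O$. By the claim,
$26+20\lambda\ge k$.
\end{proof}

\section{Consequences for ordinary generating sets}\label{sec:cor}

\begin{corollary}\label{cor:free}
The free product of $F$ with a free group of rank $44$ has a finite generating
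set for which it satisfies $AC_f$ with $f(r)=C\sqrt r$, and is not almost
convex.
\end{corollary}

\begin{proof}
Take a presentation of $F$ on our six generators, and replace each generator
of weight $w$ by a product of $w$ new letters. This gives a presentation of
the free product on $50$ letters. Its presentation complex is the subdivided
presentation complex of $F$ with all vertices identified. So its Cayley graph
is a tree of copies of $\Gamma$, joined at cut vertices.

Let $u,v\in S(r)$ be at distance at most $2$. If they lie in one copy of
$\Gamma$, apply Theorem~\ref{thm:main}, taking for $o$ the vertex of that copy
nearest the identity. If not, their common neighbor separates one of them from
the identity, and so lies in $B(r)$. Finally, a path which leaves a copy of
$\Gamma$ returns through the same vertex, so the lower bound of
Theorem~\ref{thm:lower} persists.
\end{proof}

\begin{corollary}\label{cor:tame}
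For every $\varepsilon>0$, Thompson's group $F$ has a finite presentation
whose Cayley complex admits a 1-combing with radial tameness function
$\rho(q)=(1+\varepsilon)q+C$ for $q\ge0$, where $C$ is a constant.
\end{corollary}

\begin{proof}
The construction is modeled on that of Hermiller and Meier \cite{HM}. Write
$|v|$ for the distance in $\Gamma$ from the identity to $v$. Choose $N>12$
with $N/(N-12)<1+\varepsilon$, and let $X$ be the Cayley complex of a finite
presentation of $F$ on the elements $v$ with $0<|v|\le N$. The level of
$v\in F$ is between $|v|/N$ and $|v|/(N-12)+1$. We regard $\Gamma$ as a
subgraph of $X^1$ with subdivided edges.

By \cite[Theorem~5.4]{CHST}, a loop of length $\ell$ in the standard Cayley
complex of $F$ can be contracted within distance $O(\ell)$ of any of its
vertices. This property does not depend on the finite presentation, so it
holds in $X$.

Choose a geodesic spanning tree of $\Gamma$ rooted at the identity, and comb
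the vertices of $\Gamma$ along it. Suppose inductively that the edges of
$B(r)$ have been combed. Let $e$ join $u\in S(r)$ to $v\in S(r+1)$, and let
$v'$ be the parent of $v$ in the tree. By Theorem~\ref{thm:main} there is a
path $e'$ in $B(r)$ from $u$ to $v'$ of length $O(\sqrt r)$. Contracting the
resulting loop gives a homotopy from $e'$ to $e$ which fixes $u$, moves $v'$
to $v$ along the tree, and stays within distance $O(\sqrt r+1)$ of $u$. Append
this homotopy to the combing of $e'$, reparametrizing to agree with the
combing of $u$ and $v$, and call its tracks segments of \emph{index} $r$.

This combs all of $\Gamma$, since $\Gamma$ is bipartite. Each remaining edge
of $X$ is homotopic, relative to its endpoints and within a bounded distance,
to a path of bounded length in $\Gamma$. We comb it by appending this
homotopy, which we count as part of the last segment.

Every combing path is now a sequence of segments of increasing index. A point
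on a segment of index $r$ has level between $r/N-O(\sqrt r+1)$ and
$r/(N-12)+O(\sqrt r+1)$. If such a point has level at most $q$, then
$r\le Nq+O(\sqrt q+1)$. All earlier points of the path therefore have level at
most
\[
\frac{N}{N-12}\,q+O(\sqrt q+1)\le(1+\varepsilon)q+C .\qedhere
\]
\end{proof}

\end{document}
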